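\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Hf}{H^1_{\mathbf{f}}}
\newcommand{\barv}{{\bar v}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ab}{\mathrm{ab}}
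\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\corank}{corank}

\title[Anticyclotomic Selmer groups via Kummer theory]{Bloch--Kato Selmer groups of modular forms over anticyclotomic $\mathbf{Z}_p$-towers via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of even weight and let $K$ be an imaginary quadratic field in which the odd prime $p$ splits. A theorem of Lei, Mastella and Zhao determines the Bloch--Kato Selmer groups of $f$ along the anticyclotomic $\mathbf{Z}_p$-extension of $K$, provided that the Selmer group over $K$ is generated by a locally primitive class. We give a simpler proof. Its global part uses Poitou--Tate duality and complex conjugation. Its local part replaces Perrin-Riou's regulator and her theorem on universal norms by Kummer theory modulo $p$ and one congruence for roots of unity in $B_{\mathrm{dR}}^+$. The original statement admits one case that we exclude, namely $p=3$ anomalous in weight $4$; we prove that its conclusion never holds in that case.
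\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and notation}\label{sec:setting}

Let $f=\sum a_nq^n$ be a normalized cuspidal newform of level $\Gamma_0(N)$ and even weight $k=2r\ge2$, and let $p$ be an odd prime. We embed $\overline{\Q}$ in $\overline{\Q}_p$ and write $\fF$ for the field generated over $\Q_p$ by the $a_n$, with ring of integers $\fo$ and uniformizer $\varpi$. Let $V=V_f(r)$ be the self-dual twist of Deligne's representation. For $p\nmid2(k-2)!N\varphi(N)$, let $T\subset V$ be Nekov\'a\v{r}'s lattice \cite[\S3]{Nek92}; it carries a perfect skew-symmetric $G_\Q$-equivariant pairing with values in $\fo(1)$. Set $A=V/T$.

Let $K$ be an imaginary quadratic field with discriminant $d_K$ prime to $Np$ and class number $h_K$. Its anticyclotomic $\Z_p$-extension is $K_\infty=\bigcup K_n$, where $G_n=\Gal(K_n/K)$ has order $p^n$. Put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\fo[[\Gamma]]$. We suppose that $p=v\barv$ splits in $K$ and $p\nmid h_K$. Then $v$ and $\barv$ are totally ramified in $K_\infty$, and we keep their names for the places above them. A fixed complex conjugation $\tau$ exchanges $v$ and $\barv$ and acts on $\Gamma$ by inversion. Pontryagin duals are denoted by ${}^\vee$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$.

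\subsection{Background}

For an elliptic curve whose Heegner point over $K$ is not divisible by $p$, the Selmer groups over the fields $K_n$ were determined, under suitable local hypotheses, by Matar--Nekov\'a\v{r} \cite{MN19} at ordinary primes and by Matar \cite{Mat21} at supersingular primes. Further results in weight two can be found in \cite{KMS26,MMZ26}. Lei, Mastella and Zhao \cite{LMZ} treated modular forms of higher weight. Following Kobayashi--Ota \cite{KO20}, they study the relaxed-strict (or BDP) Selmer group, and they use its vanishing to identify $\Sel(K_n,A)$ with a local Bloch--Kato group.

The deepest step of their proof is local: when $f$ is non-ordinary, the Bloch--Kato groups have no universal norms. They obtain this from the two-variable regulator of Loeffler--Zerbes \cite{LZ14}, its interpolation formula, and the calculations of Perrin-Riou \cite{PR00}. There are two other general approaches to such statements. Berger \cite{Ber05} treats the cyclotomic tower by means of $(\varphi,\Gamma)$-modules and $p$-adic differential equations. According to \cite{SS26}, his preprint \cite{Ber26}, which we have not seen, extends the result to twisted cyclotomic towers. Ponsinet \cite{Pon20,Pon24} generalizes the work of Coates--Greenberg \cite{CG96} using the Fargues--Fontaine curve. For $r\ge2$ his theorem requires the tower to be dense in its invariants in $B^+_\dR/t^r$, which fails for ramified $\Z_p$-extensions \cite[\S1.2]{Pon24}. The proof below uses none of these theories.

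\subsection{Main result}

The Selmer groups in the following statement are defined in \S\ref{sec:selmer}. Its three parts are proved in Proposition~\ref{prop:bdp}, Proposition~\ref{prop:loc} and Theorem~\ref{thm:local}.

\begin{mainThm}[Lei--Mastella--Zhao]\label{mainthm}
Let $f$ and $K$ be as above, and let $z\in\Sel(K,T)$. Assume that:
\begin{enumerate}
\item[(i)] $p$ splits in $K$ and $p\nmid h_K$;
\item[(ii)] $p\nmid2(k-2)!N\varphi(N)$;
\item[(iii)] $a_p\not\equiv1\pmod\varpi$ if $k=2$ or $(p,k)=(3,4)$;
\item[(iv)] $H^0(K_{\infty,w'},A)$ is divisible for every place $w'\mid N$ of $K_\infty$;
\item[(v)] $\loc_v(z)\notin\varpi\Hf(K_v,T)$;
\item[(vi)] $\Sel(K,A)=\fF/\fo\cdot z$.
\end{enumerate}
Then:
\begin{enumerate}
\item $\Sel^{\emptyset,0}(K_n,A)=0$ for $0\le n\le\infty$;
\item $\Sel(K_n,A)\simeq(\fF/\fo)^{\oplus p^n}$ for $0\le n<\infty$;
\item $\Sel(K_\infty,A)^\vee$ is free over $\Lambda$, of rank one if $f$ is ordinary at $p$ and of rank two otherwise.
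\end{enumerate}
\end{mainThm}

\begin{rem}
In \cite{LMZ}, $z$ is the generalized Heegner class $z_{f,K}$. The Heegner hypothesis and the further conditions on $N$, $k$ and $d_K$ imposed there serve to construct that class. As those authors point out, any class satisfying (v) and (vi) will do.
\end{rem}

\begin{rem}\label{rem:exception}
Condition (iii) is imposed in \cite{LMZ} only for $k=2$. However, the proof of their Lemma~4.1 uses the inequality $k/2<p-1$, which under (ii) fails exactly for $(p,k)=(3,4)$. We show in Appendix~\ref{app} that if $(p,k)=(3,4)$ and $a_3\equiv1\pmod\varpi$, then their hypotheses imply that (1) is \emph{false}. Their statement is therefore false or vacuous in this case; we do not decide which. Theorem~\ref{mainthm} contains every other case of it.
\end{rem}

\subsection{Strategy of proof}

We keep the three stages of \cite{LMZ}. For (1), the reciprocity law gives the vanishing over $K$, and one ascends the tower because a $p$-group acting on a nonzero $p$-primary module has a nonzero fixed point. This is a shortened form of the arguments of \cite{Mat21} and \cite[\S\S4--5]{LMZ}, with the bad primes handled as in \cite[\S3]{Gre99}.

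For (2), we pair a global class with its complex conjugate. This shows that a class which is crystalline at $v$ is also crystalline at $\barv$. The pairing twisted by $\tau$ is familiar from Howard's work \cite{How04}, and the argument is a simple instance of the dihedral parity phenomenon of Mazur--Rubin \cite{MR07}. It also repairs a step of \cite{LMZ}; see Remark~\ref{rem:gap}.

The main simplification is in the non-ordinary case of (3). Let $L=K_{\infty,v}(\mu_p)$. As in \cite{Pon24}, we extend the Bloch--Kato exponential from $L$ to $(B_\dR^+/t^r)^{G_L}$. We then consider its values on a ball in the last step $t^{r-1}B^+_\dR/t^r$ of the filtration. Kummer theory shows that these values span a module containing $H^1(L,A)[\varpi]$. On the other hand, if $\zeta$ is a root of unity of large $p$-power order, then $\zeta t^{r-1}$ is very close to a rational multiple of $\zeta$. It follows that the same values are finite in number modulo $\Hf(L,A)$. So the module of universal norms is finitely generated over $\fo$. Since it is a submodule of $\Lambda^2$, it is zero.

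\section{Selmer groups and local cohomology}\label{sec:selmer}

Hypotheses (i)--(iii) are in force until the appendix. Note that (ii) gives $k\le p+1$.

Let $E$ be a finite extension of $\Q_\ell$. The subspace $\Hf(E,V)\subseteq H^1(E,V)$ consists of the unramified classes if $\ell\ne p$, and of the classes that die in $H^1(E,V\otimes_{\Q_p}B_\cris)$ if $\ell=p$. Its preimage in $H^1(E,T)$ is $\Hf(E,T)$, and its image in $H^1(E,A)$ is the divisible group $\Hf(E,A)$. These groups are preserved by restriction and corestriction. Over infinite algebraic extensions, $\Hf(\,\cdot\,,A)$ is defined as a direct limit.

Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $Np$. For $X\in\{T,V,A\}$ and $\star,\bullet\in\{\bff,0,\emptyset\}$, the group $\Sel^{\star,\bullet}(K_n,X)$ consists of the classes in $H^1(K_\Sigma/K_n,X)$ that lie in $\Hf$ at the places above $N$ and satisfy $\star$ at $v$ and $\bullet$ at $\barv$. Here $\bff$ asks for the localization to lie in $\Hf$, $0$ asks for it to vanish, and $\emptyset$ asks nothing. We write $\Sel=\Sel^{\bff,\bff}$, and take direct limits to define the Selmer groups of $A$ over $K_\infty$.

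We use the following standard facts about the restriction of $V$ to $G_{\Q_p}$.
\begin{enumerate}
\item[(R1)] It is crystalline, with Hodge--Tate weights $r$ and $1-r$ \cite{Sch90}.
\item[(R2)] If $f$ is ordinary, there is an exact sequence $0\to T^+\to T\to T^-\to0$ in which $T^+$ and $T^-$ are free of rank one, with characters $\delta\chi^r$ and $\delta^{-1}\chi^{1-r}$. Here $\delta$ is unramified, and its value on geometric Frobenius is $a_p$ modulo $\varpi$ \cite[Theorem~2.1.4]{Wil88}. We define $V^\pm$ and $A^\pm$ accordingly.
\item[(R3)] If $f$ is non-ordinary, then $A[\varpi]$ is an irreducible $\fo[G_{\Q_p}]$-module. This is Fontaine's theorem for $2\le k\le p+1$ \cite[Theorem~2.6]{Edi92}.
\end{enumerate}
From Galois cohomology we use local duality, the local Euler characteristic formula, and the following.
\begin{enumerate}
\item[(C1)] The local Tate pairing on $H^1(E,V)$ is symmetric, because the pairing on $V$ is skew-symmetric. The space $\Hf(E,V)$ is its own annihilator, and $\Hf(E,A)$ is the annihilator of $\Hf(E,T)$ \cite[Proposition~3.8]{BK90}.
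\item[(C2)] If $\ell\ne p$, then $\Hf(E,A)$ is the maximal divisible subgroup of the group $H^1_\ur(E,A)$ of unramified classes \cite[Lemma~1.3.5]{Rub00}.
\item[(C3)] If $\ell=p$ and $V'$ is a de Rham representation of $G_E$, there is a natural exact sequence \cite[Corollary~3.8.4]{BK90}
\[
0\to H^0(E,V')\to D_\cris(V')\to D_\cris(V')\oplus D_\dR(V')/\mathrm{Fil}^0\to\Hf(E,V')\to0.
\]
\item[(C4)] The local pairings $\langle\ ,\ \rangle_w$ of two global classes have sum zero. Moreover, the image of $\Sel^{\emptyset,\emptyset}(K_n,V)$ in $H^1(K_{n,v},V)\oplus H^1(K_{n,\barv},V)$ is its own annihilator under $\langle\ ,\ \rangle_v+\langle\ ,\ \rangle_\barv$ (Poitou--Tate duality; see \cite[\S1.7]{Rub00}).
\end{enumerate}

\begin{lem}\label{lem:local}
Let $w\in\{v,\barv\}$. Let $(X,d)$ be $(A,2)$ or, if $f$ is ordinary, $(A^\pm,1)$. Then:
\begin{enumerate}
\item[(a)] $H^0(K_{\infty,w},X)=0$;
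\item[(b)] $H^1(K_{n,w},X)\simeq(\fF/\fo)^{dp^n}$ and $H^1(K_{\infty,w},X)^\vee\simeq\Lambda^d$;
\item[(c)] $\Hf(K_{n,w},V)\simeq\fF[G_n]$ as a $G_n$-module, so that $\Hf(K_{n,w},A)\simeq(\fF/\fo)^{p^n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $\Gamma$ is pro-$p$, it is enough to see that $H^0(\Q_p,X[\varpi])=0$. In the non-ordinary case this follows from (R3). In the ordinary case, since $1\le r\le(p+1)/2$, one of the characters in (R2) can be unramified modulo $\varpi$ only if $r=1$ or $(p,r)=(3,2)$. It is then nontrivial modulo $\varpi$ by (iii).

(b) The Cartier duals of $A[\varpi]$ and $A^\pm[\varpi]$ are $A[\varpi]$ and $A^\mp[\varpi]$, so $H^2(K_{n,w},X[\varpi])=0$ by (a). Thus $H^1(K_{n,w},X)$ is divisible. Its $\varpi$-torsion is $H^1(K_{n,w},X[\varpi])$, of dimension $dp^n$ by the Euler characteristic formula. This gives the first claim. By (a) and inflation-restriction, the $\Gamma^{p^n}$-coinvariants of $H^1(K_{\infty,w},X)^\vee$ are therefore $\fo$-free of rank $dp^n$. Nakayama's lemma gives a surjection from $\Lambda^d$ onto this module. By ranks it is bijective on $\Gamma^{p^n}$-coinvariants for all $n$, hence bijective.

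(c) By (a), (R1) and (C3), the $\fF[G_n]$-module $\Hf(K_{n,w},V)$ has the same character as $K_{n,w}\otimes_{\Q_p}\fF$. Now apply the normal basis theorem.
\end{proof}

\section{Control theorem}

\begin{prop}\label{prop:control}
Assume \textup{(iv)}. Every element of $\Sel^{\emptyset,0}(K_n,A)^{G_n}$ is the restriction of an element of $\Sel^{\emptyset,0}(K,A)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:local}(a) and inflation-restriction, used globally and at $\barv$, such an element is the restriction of a class $c\in H^1(K_\Sigma/K,A)$ with $\loc_\barv(c)=0$. Let $w\mid N$ be a place of $K$, and $w'$ a place of $K_\infty$ above it. We must check that $\loc_w(c)\in\Hf(K_w,A)$. This is clear if $K_{\infty,w'}=K_w$.

Otherwise $K_{\infty,w'}$ is the unramified $\Z_p$-extension of $K_w$. The class $\loc_w(c)$ becomes unramified over an unramified extension, so it is unramified. As $\Gal(K_w^\ur/K_{\infty,w'})$ has order prime to $p$,
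\[
H^1_\ur(K_w,A)=H^1\bigl(\Gal(K_{\infty,w'}/K_w),H^0(K_{\infty,w'},A)\bigr).
\]
This is a quotient of $H^0(K_{\infty,w'},A)$. It is thus divisible by (iv), and equals $\Hf(K_w,A)$ by (C2).
\end{proof}

\section{Vanishing of $\Sel^{\emptyset,0}$ and the finite layers}

In this section we assume all of (i)--(vi).

\begin{prop}\label{prop:bdp}
We have $\Sel^{\emptyset,0}(K_n,A)=\Sel^{0,\emptyset}(K_n,A)=0$ for $0\le n\le\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:local}, $\Hf(K_v,T)$ is free of rank one, and by (v) it is generated by $\loc_v(z)$. So (vi) shows that $\loc_v$ is injective on $\Sel(K,A)$. Applying $\tau$, we see that $\loc_\barv$ is injective there too.

Let $c\in\Sel^{\emptyset,0}(K,A)$. In the relation $\sum_w\langle z,c\rangle_w=0$, the terms with $w\nmid p$ vanish by (C1), and the term at $\barv$ vanishes because $\loc_\barv(c)=0$. Hence $\langle z,c\rangle_v=0$, which by (C1) means that $\loc_v(c)\in\Hf(K_v,A)$. Thus $c$ lies in $\Sel(K,A)$ and is killed by $\loc_\barv$, so $c=0$.

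By Proposition~\ref{prop:control}, the $p$-group $G_n$ has no nonzero fixed point on $\Sel^{\emptyset,0}(K_n,A)$, so this module is zero. The remaining claims follow by passing to the limit and applying $\tau$.
\end{proof}

\begin{prop}\label{prop:loc}
For $0\le n\le\infty$, the map $\loc_v\colon\Sel(K_n,A)\to\Hf(K_{n,v},A)$ is an isomorphism of $\Lambda$-modules. In particular, $\Sel(K_n,A)\simeq(\fF/\fo)^{p^n}$ for $n<\infty$.
\end{prop}

\begin{proof}
We may take $n$ finite. The map is injective by Proposition~\ref{prop:bdp}. Since $\Hf(K_{n,v},A)$ is the image of $\Hf(K_{n,v},V)$, it remains to show that $\Sel(K_n,V)$ surjects onto $\Hf(K_{n,v},V)$.

The vector space $\Sel^{0,\emptyset}(K_n,V)$ maps to $\Sel^{0,\emptyset}(K_n,A)=0$ with kernel finitely generated over $\fo$, so it is zero. Hence
\begin{equation}\label{eq:relaxed}
\loc_v\colon\Sel^{\emptyset,\emptyset}(K_n,V)\longrightarrow H^1(K_{n,v},V)
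\end{equation}
is injective. The target has dimension $2p^n$ by Lemma~\ref{lem:local}(b), and the source has dimension at least $2p^n$ by (C4). So \eqref{eq:relaxed} is a $G_n$-equivariant isomorphism.

Extend scalars to $\fF(\mu_{p^n})$. By Lemma~\ref{lem:local}(c), $\Hf(K_{n,v},V)$ is a direct sum of eigenlines $\mathcal{L}_\theta$, one for each character $\theta$ of $G_n$. Fix $\theta$, and let $x$ be the preimage under \eqref{eq:relaxed} of a generator of $\mathcal{L}_\theta$. By (C4), transport of structure by $\tau$, and the symmetry of the pairing,
\[
0=\langle x,\tau x\rangle_v+\langle x,\tau x\rangle_\barv
=\langle x,\tau x\rangle_v+\langle\tau x,x\rangle_v
=2\langle x,\tau x\rangle_v.
\]
Thus $\loc_v(\tau x)$ is orthogonal to $\mathcal{L}_\theta$. It is also orthogonal to $\mathcal{L}_{\theta'}$ for $\theta'\ne\theta$, because the pairing is $G_n$-invariant and $G_n$ acts on $\tau x$ through $\theta^{-1}$. By (C1), $\loc_v(\tau x)$ lies in $\Hf$. Equivalently, $\loc_\barv(x)$ lies in $\Hf$, so $x$ is a Selmer class. This holds for every $\theta$, which proves surjectivity.
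\end{proof}

\begin{rem}\label{rem:gap}
This is \cite[Corollary~5.4]{LMZ}. The surjectivity argument given there concludes that $(0,y)$ is the localization at $(v,\barv)$ of a Selmer class for every $y\in\Hf(K_{n,\barv},A)$. For $y\ne0$ this contradicts the vanishing of $\Sel^{0,\emptyset}(K_n,A)$, so a different argument is needed.
\end{rem}

\section{Universal norms via Kummer theory}\label{sec:norms}

By Proposition~\ref{prop:loc}, part (3) of Theorem~\ref{mainthm} reduces to the following local statement.

\begin{thm}\label{thm:local}
The $\Lambda$-module $\Hf(K_{\infty,v},A)$ is isomorphic to $H^1(K_{\infty,v},A^+)$ if $f$ is ordinary, and is all of $H^1(K_{\infty,v},A)$ otherwise. By Lemma~\textup{\ref{lem:local}(b)}, its dual is therefore free of rank one, respectively two.
\end{thm}

\begin{proof}[Proof in the ordinary case]
By Lemma~\ref{lem:local} and (C3), the spaces $\Hf(K_{n,v},V^+)\subseteq H^1(K_{n,v},V^+)$ both have dimension $p^n$, so they coincide. They surject onto the divisible group $H^1(K_{n,v},A^+)$, which therefore maps into $\Hf(K_{n,v},A)$. This map is injective since $H^0(K_{n,v},A^-)=0$. Both sides are isomorphic to $(\fF/\fo)^{p^n}$, so it is bijective. Now pass to the limit.
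\end{proof}

For the rest of this section $f$ is non-ordinary. Write $G=G_{\Q_p}$. Let $\ord$ be the valuation of $\Cp$ with $\ord(p)=1$, and let $\fm$ be the maximal ideal of $\cO_{\Cp}$. Square brackets around an element denote a Teichm\"uller lift. Fix a generator $\varepsilon=(\varepsilon_n)_{n\ge0}$ of $\Z_p(1)$ and put $t=\log[\varepsilon]$. We regard $\overline{\Q}_p$ as a subfield of $B_\dR^+$.

\subsection{The local tower}

Put $L=K_{\infty,v}(\mu_p)\subset\overline{\Q}_p$. It is totally ramified over $\Q_p$, with Galois group isomorphic to $\Z_p^\times$. By local class field theory, $\Q_p^\ab=L\,\Q_p^\ur$, and $L$ is the Lubin--Tate tower of some uniformizer $\pi$ of $\Q_p$. We need two consequences.

First, $\cO_L$ is generated over $\Z_p$ by elements $\pi_n$ with $\pi_{n+1}^p+\pi\pi_{n+1}=\pi_n$, so Frobenius is surjective on $\cO_L/p$. The completion of $L$ is thus perfectoid. Hence every finite extension $M$ of $L$ has $p$-divisible value group, and Frobenius is surjective on $\cO_M/p$ \cite[Lemma~3.2, Theorem~3.7]{Sch12}. In other words,
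\begin{equation}\label{eq:perf}
M^\times=(M^\times)^p\,(1+p\cO_M).
\end{equation}
Note also that the residue field of $M$ is finite.

Second, $\Gal(\Q_p^\ab/L)$ is topologically generated by a Frobenius element $\sigma$. Choose $\Omega\in W(\overline{\F}_p)^\times$ with $\sigma(\Omega)=\chi(\sigma)^{-1}\Omega$, which is possible since $\Omega\mapsto\sigma(\Omega)/\Omega$ is surjective on this group. Then
\[
s=\Omega t
\]
is fixed by $G_L$. For $g\in G$, the ratio $g(s)/s\in W(\overline{\F}_p)^\times$ is also fixed by $G_L$, so it lies in $\Z_p^\times$.

\subsection{The exponential map}

Let $B_r=B_\dR^+/t^rB_\dR^+$, a $\Q_p$-Banach space. The image $\cA$ of $A_\cris$ in $B_r$ is a bounded open $G$-stable subring. It contains $t$, $W(\overline{\F}_p)$ and all Teichm\"uller lifts, hence also the subgroup $\cO_{\Cp}t^{r-1}$ of $t^{r-1}B_r=\Cp t^{r-1}$. Recall the fundamental exact sequence (\cite[\S5.3]{Fon94}, \cite[\S1.3]{CF00})
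\begin{equation}\label{eq:fund}
0\to\Q_p\to t^{-r}(B_\cris^+)^{\varphi=p^r}\to t^{-r}B_\dR^+/B_\dR^+\to0,
\end{equation}
which is a sequence of Banach spaces with continuous $G$-action.

By (R1) there is a $G$-invariant vector $e\in V\otimes_{\Q_p}t^{-r}B_\dR^+$ that does not lie in $V\otimes_{\Q_p}t^{1-r}B_\dR^+$. Let $M/L$ be finite. Let $\partial$ be the connecting map for $G_M$ of the sequence \eqref{eq:fund} tensored with $V$, and define
\[
\Exp_M\colon B_r^{G_M}\to H^1(M,A),\qquad y\mapsto\partial(ye)\bmod T.
\]
These maps are additive and turn traces into corestrictions. They are $G$-equivariant when $M/\Q_p$ is Galois.

\begin{lem}\label{lem:exp}
We have $\Exp_L(L)\subseteq\Hf(L,A)$, and $\Exp_L$ vanishes on $p^m\cA^{G_L}$ for large $m$.
\end{lem}

\begin{proof}
If $y\in L$, the class $\partial(ye)$ is already defined over $\Q_p(y)$, where by construction it dies in the cohomology of $V\otimes B_\cris$. This proves the first claim.

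Let $\cU$ be a $G$-stable ball about $0$ in the middle term of \eqref{eq:fund}, so small that $\cU\cap\Q_p\subseteq\Z_p$. Its image in the last term is open, by the open mapping theorem. So for large $m$ and all $y\in p^m\cA$, the element $ye$ lifts to $T\otimes_{\Z_p}\cU$. If $y$ is $G_L$-invariant, the resulting cocycle has values in $V\cap(T\otimes\cU)\subseteq T$.
\end{proof}

For an integer $c\ge0$, consider the subgroup
\[
Y_c(M)=\Exp_M\bigl(p^{-c}\cO_M\,s^{r-1}\bigr)\subseteq H^1(M,A).
\]
We shall bound $Y_c(L)$ from above and from below.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For every $c$, the image of $Y_c(L)$ in $H^1(L,A)/\Hf(L,A)$ is finite.
\end{prop}

\begin{proof}
Choose $m\ge1$ so that $\Exp_L$ vanishes on $p^{m-c}\cA^{G_L}$. Congruences below are taken in $B_r$ modulo $p^m\cA$.

Let $\zeta=\varepsilon_n^j$ with $n>m$ and $p\nmid j$. We have the classical identity $\zeta=[\varepsilon^{j/p^n}]\exp(-jt/p^n)$ in $B_\dR^+$, since both sides are $p^n$-th roots of unity with the same image in $\Cp$. Clearing denominators gives
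\begin{equation}\label{eq:key}
(r-1)!\Bigl(-\frac{p^n}{j}\Bigr)^{r-1}\zeta
=[\varepsilon^{j/p^n}]\sum_{i=0}^{r-1}\frac{(r-1)!}{i!}\Bigl(-\frac{p^n}{j}\Bigr)^{r-1-i}t^i
\equiv[\varepsilon^{j/p^n}]\,t^{r-1}=\zeta t^{r-1}.
\end{equation}
Let $R$ be the ring of integers of $\Q_p^\ur$, so that $R[\mu_{p^\infty}]$ is that of $\Q_p^\ab$. As $\Omega$ is congruent modulo $p^m$ to an element of $R$, \eqref{eq:key} shows that each element of $R\,\zeta s^{r-1}$ is congruent to an element of $\Q_p^\ab$. Hence for $a\in\cO_L\subset R[\mu_{p^\infty}]$ we can write
\begin{equation}\label{eq:approx}
as^{r-1}\equiv a's^{r-1}+y,\qquad a'\in R[\mu_{p^m}],\quad y\in\Q_p^\ab.
\end{equation}

We may assume that $a'$ and $y$ lie in $L$. Indeed, they lie in $LE$ for some finite unramified extension $E/\Q_p$. Choose $\xi\in\cO_E$ of trace $1$, and apply to \eqref{eq:approx} the operator $x\mapsto\sum_gg(\xi x)$, where $g$ runs through representatives of $G_L/G_{LE}\simeq\Gal(E/\Q_p)$. This operator preserves $p^m\cA$ and $R[\mu_{p^m}]$ and fixes $as^{r-1}$. It replaces $a'$ and $y$ by $\Tr_{LE/L}(\xi a')$ and $\Tr_{LE/L}(\xi y)$.

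Now Lemma~\ref{lem:exp} shows that $\Exp_L(p^{-c}as^{r-1})$ and $\Exp_L(p^{-c}a's^{r-1})$ agree modulo $\Hf(L,A)$, and the latter depends only on $a'$ modulo $p^m$. But $a'$ is an integer of $L\cap\Q_p^\ur(\mu_{p^m})$. This field is totally ramified with finite ramification index, so it is finite over $\Q_p$. Only finitely many classes can therefore occur.
\end{proof}

\subsection{The lower bound}

Fix $\lambda\in\Q_p(\mu_p)$ with $\lambda^{p-1}=-p$. The maps $\exp$ and $\log$ are inverse isomorphisms between $\lambda\fm$ and $1+\lambda\fm$. Let $M/L$ be finite, with residue field $\F_q$, and write $M^\times/p=M^\times/(M^\times)^p$ additively. For $a\in M$ with $\ord(a)>-1$, put
\[
\kappa(a)=\exp(p\lambda a)\in M^\times/p.
\]
The map $\kappa$ is additive. It vanishes on $\fm\cap M$, where $\exp(p\lambda a)=\exp(\lambda a)^p$. The next lemma rests on the classical link between Kummer and Artin--Schreier theory that underlies Dwork's splitting function.

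\begin{lem}\label{lem:kummer}
Let $\eta>0$ be sufficiently small. For every $\beta\in M^\times/p$ there is $a\in M$ with $\ord(a)\ge-\eta$ such that
\[
\kappa([x]a)=\Tr_{\F_q/\F_p}(x)\,\beta\qquad\text{for all }x\in\F_q.
\]
\end{lem}

\begin{proof}
For $j\ge2$, $j\ne p$, the numbers $\frac1j\ord(\lambda^{j-1}/j)$ are positive and tend to $1/(p-1)$. Take $\eta$ smaller than all of them and smaller than $1/p$. If $b\in M$ and $\ord(b)\ge-\eta$, then $(1+\lambda b)^p\in1+\lambda\fm$, and
\[
\log(1+\lambda b)\equiv\lambda b+(\lambda b)^p/p=\lambda(b-b^p)\pmod{\lambda\fm}.
\]
Multiplying by $p$ and exponentiating, we obtain
\begin{equation}\label{eq:AS}
\kappa(b)=\kappa(b^p)\qquad\text{whenever }\ord(b)\ge-\eta.
\end{equation}

By \eqref{eq:perf}, $\beta$ has a representative $1+y$ with $\ord(y)\ge1$. By \eqref{eq:perf} again, $y\equiv u^p\pmod{py}$ for some $u\in M$. Then $(1+y)/(1+u)^p=1+y'$ also represents $\beta$, and $\ord(y')\ge1+\ord(y)/p$. Since $1+p^{-1}+p^{-2}+\cdots=\ord(p\lambda)$, finitely many such steps show that $\beta=\kappa(b_0)$ with $\ord(b_0)\ge-\eta$.

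Write $q=p^d$. Using \eqref{eq:perf}, choose $b_1,\dots,b_{d-1}\in M$ with $b_i^p\equiv b_{i-1}\pmod{pb_{i-1}}$. These congruences hold modulo $\fm$, and $\ord(b_i)\ge-\eta$. Applying \eqref{eq:AS} $i$ times gives $\kappa([x]b_i)=\kappa([x]^{p^i}b_0)$. The sum $\sum_{i<d}[x]^{p^i}$ lies in $\Z_p$ and lifts $\Tr_{\F_q/\F_p}(x)$. So $a=b_0+\dots+b_{d-1}$ has the required property.
\end{proof}

The following is a bounded, mod $\varpi$ analogue of the surjectivity theorems of \cite{CG96,Pon20}.

\begin{prop}\label{prop:lower}
For some $c$, the $\fo$-span of $Y_c(L)$ contains $H^1(L,A)[\varpi]$.
\end{prop}

\begin{proof}
Let $(e_i)$ be a $\Z_p$-basis of $T$. In $V\otimes t^{-1}B_\dR^+/B_\dR^+=V\otimes\Cp t^{-1}$, the element $s^{r-1}e$ is nonzero. Choose $h\in\overline{\Q}_p$ such that
\[
hs^{r-1}e=\sum_ie_i\otimes x_it^{-1}\qquad\text{with all $x_i\in\cO_{\Cp}$ and some $x_i\notin\fm$}.
\]
Let $M$ be a finite extension of $L(h)$, Galois over $\Q_p$, such that $G_M$ acts trivially on $A[p]$ and the residue field $\F_q$ of $M$ contains the residues $\bar x_i$. After multiplying $h$ by a root of unity in $M$, we may assume that the traces $\Tr_{\F_q/\F_p}(\bar x_i)$ are not all zero. The vectors $\bar e_i=p^{-1}e_i\otimes t^{-1}$ form an $\F_p$-basis of $A[p](-1)$, so
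\[
\bar e=\sum_i\Tr_{\F_q/\F_p}(\bar x_i)\,\bar e_i\ne0.
\]
Fix $\eta$ as in Lemma~\ref{lem:kummer} with $\eta<\ord(x_i-[\bar x_i])$ for all $i$, and an integer $c\ge0$ with $\ord(\lambda h)-\eta\ge-c$.

Kummer theory identifies $H^1(M,A[p])$ with $A[p](-1)\otimes M^\times/p$. We claim that, for $a\in M$ with $\ord(a)\ge-\eta$,
\begin{equation}\label{eq:formula}
\Exp_M(\lambda ahs^{r-1})\quad\text{is the image in $H^1(M,A)$ of}\quad\sum_i\bar e_i\otimes\kappa([\bar x_i]a).
\end{equation}
Let $U$ be the $\Z_p$-module of sequences $u=(u_n)_{n\ge0}$ in $\Cp$ with $u_{n+1}^p=u_n$ and $u_0\in1+\lambda\fm$. The map $u\mapsto\log u_0$ gives an exact sequence
\begin{equation}\label{eq:U}
0\to\Z_p(1)\to U\to\lambda\fm\to0,
\end{equation}
whose connecting map sends $y\in\lambda\fm\cap M$ to the Kummer class of $\exp(y)$. The element $\log[u]$ lies in $(B_\cris^+)^{\varphi=p}$ and has image $\log u_0$ in $\Cp$. So $u\mapsto t^{-1}\log[u]$ maps the twist of \eqref{eq:U} by $\Z_p(-1)$ to \eqref{eq:fund}. Consequently the left side of \eqref{eq:formula} is obtained by applying the connecting map of $p^{-1}T(-1)\otimes\eqref{eq:U}$ to
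\[
\sum_i(p^{-1}e_i\otimes t^{-1})\otimes p\lambda ax_i
\]
and reducing modulo $T$. Since $\lambda\fm$ is torsion-free, \eqref{eq:U} stays exact modulo $p$, and the result depends only on the elements $p\lambda ax_i$ modulo $p\lambda\fm$. By the choice of $\eta$ we may replace them by $p\lambda a[\bar x_i]\in M$. As $G_M$ fixes each $\bar e_i$, this proves \eqref{eq:formula}.

Let $S$ be the set of $x\in A[p](-1)$ such that $x\otimes M^\times/p$ maps into the $\fo$-span of $Y_c(M)$. It is an $\fo[G]$-submodule, because $G$ preserves $p^{-c}\cO_Ms^{r-1}$ and hence $Y_c(M)$. By \eqref{eq:formula} and Lemma~\ref{lem:kummer} it contains $\bar e\ne0$. So $S[\varpi]\ne0$, and (R3) forces $S\supseteq A[\varpi](-1)$. Thus the $\fo$-span of $Y_c(M)$ contains the image of $H^1(M,A[\varpi])$.

Finally, $G_L$ has $p$-cohomological dimension at most one, since $p^\infty$ divides $[L:\Q_p]$ \cite[(7.1.8)]{NSW}. Hence corestriction maps $H^1(M,A[\varpi])$ onto $H^1(L,A[\varpi])$, which in turn surjects onto $H^1(L,A)[\varpi]$. As corestriction maps $Y_c(M)$ into $Y_c(L)$, the proposition follows.
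\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} in the non-ordinary case]
Since $\Hf(L,A)$ is divisible, the $\varpi$-torsion of $H^1(L,A)/\Hf(L,A)$ is the image of $H^1(L,A)[\varpi]$. It is finite by Propositions~\ref{prop:upper} and~\ref{prop:lower}. The degree $[L:K_{\infty,v}]$ is prime to $p$, so restriction embeds
\[
Q=H^1(K_{\infty,v},A)/\Hf(K_{\infty,v},A)
\]
in this quotient. Hence $Q[\varpi]$ is finite, and $Q^\vee$ (the module of universal norms) is finitely generated over $\fo$. But $Q^\vee$ is a $\Lambda$-submodule of $H^1(K_{\infty,v},A)^\vee\simeq\Lambda^2$, and a nonzero submodule of $\Lambda^2$ contains a copy of $\Lambda$. Therefore $Q=0$.
\end{proof}

This completes the proof of Theorem~\ref{mainthm}.

\appendix

\section{The anomalous case $(p,k)=(3,4)$}\label{app}

Here we justify Remark~\ref{rem:exception}; nothing in this appendix is used above. The condition $N>1$ is part of the hypotheses of \cite{LMZ}.

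\begin{prop}
Suppose that $(p,k)=(3,4)$, $a_3\equiv1\pmod\varpi$ and $N>1$, and that \textup{(i)}, \textup{(ii)} and \textup{(iv)} hold. Then $\Sel^{\emptyset,0}(K,A)\ne0$.
\end{prop}

\begin{proof}
Put $\F=\fo/\varpi$ and $W=A[\varpi]$. The form $f$ is ordinary, and the character $\delta\chi^2$ of $V^+$ is trivial modulo $\varpi$. Hence $H^0(K_v,W)\ne0$.

We first show that $H^0(K,W)=0$. Suppose not. An inertia group at a prime dividing $d_K$ acts trivially on $W$ and surjects onto $\Gal(K/\Q)$, so $H^0(\Q,W)\ne0$. The constituents of $W$ are therefore $\F$ and $\F(1)$. As $V$ is irreducible \cite{Rib77}, Ribet's lemma \cite[Proposition~2.1]{Rib76} provides a lattice in $V$ whose reduction is a nonsplit extension
\[
0\to\F(1)\to W'\to\F\to0.
\]
Let $\ell\mid3N$. By (ii), $\F(1)$ is a nontrivial $G_{\Q_\ell}$-module. So the extension splits at $\ell$ as soon as $V$ has a $G_{\Q_\ell}$-stable line whose character is trivial modulo $\varpi$. For $\ell=3$, take $V^+$. For $\ell\mid N$ and a place $w'\mid\ell$ of $K_\infty$, the group $H^0(K_{\infty,w'},A)$ is nonzero and divisible by (iv), so $H^0(K_{\infty,w'},V)\ne0$. The inertia invariants of $V$ at $\ell$, when nonzero, form a line on which Frobenius acts by $\pm\ell$ \cite{Car86}. Thus $H^0(K_{\infty,w'},V)$ is this line, and $K_{\infty,w'}/\Q_\ell$ is infinite. Inert primes split completely in $K_\infty/K$, so $\ell$ splits in $K$. Then $G_{\Q_\ell}$ acts on the line through a pro-$3$ group, as required.

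The class of $W'$ in $H^1(\Q,\F(1))=\Q^\times\otimes\F$ is thus locally trivial at the primes dividing $3N$ and unramified elsewhere. All its valuations vanish, so it is zero. This contradiction shows that $H^0(K,W)=0$.

Consequently $\Sel^{\emptyset,0}(K,A)[\varpi]$ is the Selmer group of $W$ defined by the preimages $\mathcal{L}_w\subseteq H^1(K_w,W)$ of the local conditions on $A$. Since $W$ is self-dual, the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
\[
\dim\Sel^{\emptyset,0}(K,A)[\varpi]\ge\sum_w\bigl(\dim\mathcal{L}_w-\dim H^0(K_w,W)\bigr),
\]
the sum being over all places of $K$. At a finite place $w\ne v$, the local condition on $A$ is divisible and has the same corank as $H^0(K_w,A)$; for $w=\barv$ both coranks are zero by (R1). Therefore
\[
\dim\mathcal{L}_w=\dim\bigl(H^0(K_w,A)/\varpi\bigr)+\corank H^0(K_w,A)=\dim H^0(K_w,W),
\]
and $w$ contributes $0$. The complex place contributes $-2$. By local duality and the Euler characteristic formula, $v$ contributes $2+\dim H^0(K_v,W)\ge3$. The sum is positive.
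\end{proof}

\end{document}
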